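# An eigengap theorem for graphs and signed graphs: Cheeger inequalities independent of the number of clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigengap heuristic says that a graph has $k$ clusters when $\lambda_{k+1}$ is large compared with $\lambda_k$. We prove this with constants independent of $k$ and find the critical ratio. If $\lambda_{k+1}\ge(2+\varepsilon)\lambda_k$, there are exactly $k$ disjoint sets of conductance $O_\varepsilon(\lambda_k/\sqrt{\lambda_{k+1}})$. For signed graphs the same holds with $3$ in place of $2$, and neither threshold can be lowered. When the ratio exceeds an absolute constant, each cluster can be chosen to have internal spectral gap $\Omega(\lambda_{k+1})$, and the cluster indicators approximate the bottom eigenspace in operator norm. Without a gap, we obtain the sharp higher-order Cheeger inequality for signed graphs, and a bound independent of $k$ for minor-free graphs.

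## 1. Introduction

A *signed graph* $\Gamma$ consists of a finite set $V$, symmetric weights $w_{uv}\ge0$ and signs $\sigma_{uv}=\pm1$ for $u\ne v$, and a positive measure with $\mu(u)\ge\sum_vw_{uv}$. The usual choice of $\mu$ is the degree. We call $\Gamma$ *unsigned* if $\sigma\equiv1$. The Laplacian $L$ is the self-adjoint operator on $\ell^2(\mu)$ with quadratic form
$$\mathcal E(f)=\sum_{\{u,v\}}w_{uv}\,(f(u)-\sigma_{uv}f(v))^2 .$$
Its eigenvalues are $0\le\lambda_1\le\lambda_2\le\dots\le2$.

A *signed indicator* of $S\subseteq V$ is a function $x:V\to\{0,\pm1\}$ with support $S$. Put
$$\mathrm{TV}(f)=\sum_{\{u,v\}}w_{uv}|f(u)-\sigma_{uv}f(v)|,\qquad b(S)=\min_x\mathrm{TV}(x),\qquad \phi(S)=\frac{b(S)}{\mu(S)},$$
where $x$ ranges over the signed indicators of $S$. Thus $b(S)$ is the boundary weight of $S$ plus twice its frustration index. For unsigned graphs, $\phi$ is the conductance. Define
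$$h_k=\min_{S_1,\dots,S_k}\max_i\phi(S_i),\qquad \Lambda_k=\min_{f_1,\dots,f_k}\max_i\frac{\mathcal E(f_i)}{\|f_i\|^2}.$$
The minima are over disjoint nonempty sets and over disjointly supported nonzero functions. Here $h_k$ is the signed Cheeger constant of Atay and Liu [1], and $\Lambda_k$ goes back to Miclo [8]. One always has $\lambda_k\le2\Lambda_k$ and $\lambda_k/2\le h_k\le\sqrt{2\Lambda_k}$. Throughout, $C$ and $c$ denote positive absolute constants.

### Previous results

For unsigned graphs, the following are known.

* Lee, Oveis Gharan and Trevisan [5] proved $h_k\le Ck^2\sqrt{\lambda_k}$ and $\Lambda_k\le Ck^6\lambda_k$. They, and Louis, Raghavendra, Tetali and Vempala [7], found $ck$ sets of conductance $O(\sqrt{\lambda_k\log k})$.
* Lau [4] proved $h_k\le C(\log k)^{3/2}\sqrt{\lambda_k}$. Li [6] recently proved the sharp bound $h_k\le C\sqrt{\lambda_k\log(k+1)}$. Li also reports an earlier, weaker polylogarithmic bound whose proof yields disjointly supported functions.
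* The bounds independent of $k$ in [5] lose a fraction of the sets. They give $h_k\le C\sqrt{\lambda_{2k}}$ if the graph is planar, or if $\lambda_{4k}\ge C(\log k)^2\lambda_{2k}$.
* Kwok, Lau, Lee, Oveis Gharan and Trevisan [3] proved $h_k\le Clk^6\lambda_k/\sqrt{\lambda_l}$ for $l>k$.
* Oveis Gharan and Trevisan [9] obtained $k$ internally expanding clusters when $h_{k+1}>(1+\varepsilon)h_k$; see [10] for fast algorithms. With Li's theorem, this applies when $\lambda_{k+1}> C\sqrt{\lambda_k\log(k+1)}$.

For signed graphs, Atay and Liu [1] proved $h_k\le Ck^3\sqrt{\lambda_k}$ and $h_k\le Clk^6\lambda_k/\sqrt{\lambda_l}$. They offered the latter as evidence for the eigengap heuristic.

### New results

Put $q=2$ if $\Gamma$ is unsigned, and $q=3$ otherwise.

**Theorem 1 (critical eigengap).** For $0<\varepsilon\le1$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, such that $\lambda_{k+1}\ge(q+\varepsilon)\lambda_k$ and $\lambda_{k+1}>0$ imply
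$$\Lambda_k\le C_\varepsilon\lambda_k,\qquad h_k\le C_\varepsilon\frac{\lambda_k}{\sqrt{\lambda_{k+1}}}.$$
Both conclusions become false if the threshold $2$, respectively $3$, is lowered.

More generally, if $r\ge1$, $\lambda_{k+r}\ge(q+\varepsilon)\lambda_k$ and $\lambda_{k+r}>0$, then
$$\Lambda_k\le C_\varepsilon\log(r+1)\,\lambda_k,\qquad h_k\le C_\varepsilon\, r\log(r+1)\frac{\lambda_k}{\sqrt{\lambda_{k+r}}}.$$

For $A\subseteq V$, write $\|f\|_A=\|1_Af\|$ and $\mathcal D_A(g)=\sum_{\{u,v\}\subseteq A}w_{uv}(g(u)-g(v))^2$.

**Theorem 2 (structure of the clusters).** There is an absolute constant $C_0$ such that, if $\lambda_{k+1}>C_0\lambda_k$, there are disjoint nonempty sets $A_1,\dots,A_k$ with signed indicators $x_1,\dots,x_k$ that have the following properties.

1. Each cluster is nearly balanced and has small boundary: $\mathrm{TV}(x_i)\le C\lambda_k\lambda_{k+1}^{-1/2}\mu(A_i)$.
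2. Each cluster has internal spectral gap at least $c\lambda_{k+1}$: for all $g$, $\ \mathcal D_{A_i}(g)\ge c\lambda_{k+1}\min_{a\in\mathbb R}\|g-a\|_{A_i}^2$.
3. The orthogonal projections onto $\operatorname{span}(x_i)$ and onto the span of the first $k$ eigenfunctions differ by at most $C\sqrt{\lambda_k/\lambda_{k+1}}$ in operator norm.

All three bounds are optimal up to constants. In the unsigned case, applying (3) to the constant function shows that the clusters cover all but a $C\lambda_k/\lambda_{k+1}$ fraction of the measure. They cannot be required to cover everything (Section 8).

**Theorem 3 (no gap).** For every signed graph and every $k\le|V|$:

(a) $\Lambda_k\le C\log(k+1)\lambda_k$, and hence $h_k\le C\sqrt{\lambda_k\log(k+1)}$. Both bounds are sharp.

(b) If the underlying graph has no $K_p$ minor, then $\Lambda_k\le C(\log p)^2\lambda_k$. In particular, $h_k\le C\sqrt{\lambda_k}$ for planar graphs.

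Part (a) contains Li's theorem, which our proof does not use. All of these are existence results; we do not address running time.

### Method and credit

Section 3 shows that if $k$ good functions do not exist, the graph splits into fewer than $k$ expanding *atoms* and a remainder. In the remainder, a measure of small total mass meets every sparse set. Each bound on $\Lambda_k$ then follows by constructing one low-energy function whose support nearly avoids this measure. The thresholds arise because the $q$-th tensor power of a spectral embedding multiplies its energy by at most $q$, and signs force $q$ to be odd.

Cores and their boundary inequality (3.1) appear, for unsigned graphs, in [4, 6], with a precursor in [9]. The devices of splitting a core and of imposing one linear constraint per core also appear in [6]. Gaussian rounding is inspired by [7], and the metric cutoffs follow [5]. Lemma 9 uses the step-function argument of [3, 1].

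## 2. Preliminaries

As a tool we use *networks*. These are signed graphs with arbitrary $\mu>0$ and a potential $\kappa\ge0$, which adds $\sum\kappa(u)f(u)^2$ to $\mathcal E(f)$ and $\sum\kappa(u)|f(u)|$ to $\mathrm{TV}(f)$. A network is *normalized* if $\kappa(u)+\sum_vw_{uv}\le\mu(u)$ for all $u$. For vector-valued maps, quadratic forms are summed over coordinates. We use the following standard facts.

**(F1)** If the $f_i$ have disjoint supports, then $\mathcal E(\sum f_i)\le2\sum\mathcal E(f_i)$, since an edge meets at most two supports.

**(F2)** Composition with an odd $1$-Lipschitz function does not increase $\mathcal E$. An example is the soft threshold $T_a(x)=\operatorname{sgn}(x)(|x|-a)_+$.

**(F3)** The coarea formula is $\mathrm{TV}(g)=\int_0^\infty\mathrm{TV}(\operatorname{sgn}(g)1_{|g|>t})\,dt$. In a normalized network, taking $g=f|f|$ and using Cauchy–Schwarz gives
$$\int_0^\infty b(\{f^2>t\})\,dt\le\sqrt{2\mathcal E(f)}\,\|f\|.$$

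**(F4)** Suppose $\mathcal D_A(g)\ge\gamma\|g\|^2$ for all $g\ge0$ on $A$ with $\mu(\operatorname{supp}g)\le\mu(A)/2$. Splitting at a median gives $\mathcal D_A(g)\ge\gamma\min_a\|g-a\|_A^2$ for all $g$. In a normalized network, the hypothesis holds with $\gamma=h^2/2$ if $w(T,A\setminus T)\ge h\mu(T)$ for all $T\subseteq A$ with $\mu(T)\le\mu(A)/2$. This is Cheeger's inequality.

**Lemma 4.** For $t>0$, let $R=(I+tL)^{-1}$ and $\mathcal E_t(f)=\langle f,(I-R)f\rangle$.

(a) $R$ is a contraction on $\ell^\infty$ and on $\ell^1(\mu)$. The form $\mathcal E_t$ is the energy of a normalized network $\Gamma_t$ on $(V,\mu)$, which is unsigned if $\Gamma$ is.

(b) $t\mathcal E(Rf)+\|f-Rf\|^2=\mathcal E_t(f)\le\min\{t\mathcal E(f),\|f\|^2\}$.

(c) If $h_k(\Gamma_t)\le1/32$, then $\Lambda_k(\Gamma)\le1/t$.

*Proof.* At a vertex maximizing $|g|$ we have $g\,Lg\ge0$. Hence $\|g\|_\infty\le\|(I+tL)g\|_\infty$, which means $\sum_v|R_{uv}|\le1$. The $\ell^1$ bound follows by self-adjointness. Give $\Gamma_t$ the weights $\mu(u)|R_{uv}|$, the signs of $R_{uv}$, and the potential $\mu(u)(1-\sum_v|R_{uv}|)$. In the unsigned case the minimum principle gives $R_{uv}\ge0$. This proves (a). Part (b) follows from the spectral theorem.

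For (c), take disjointly supported signed indicators $x_1,\dots,x_k$ that attain $h_k(\Gamma_t)$. For a signed indicator, the energy is at most twice the total variation, so $\mathcal E_t(x_i)\le\|x_i\|^2/16$. Since $\sum_i|Rx_i|\le1$ pointwise, the functions $f_i=T_{1/2}(Rx_i)$ have disjoint supports. By (b),
$$\|f_i-x_i/2\|\le\|Rx_i-x_i\|\le\|x_i\|/4,\qquad \mathcal E(f_i)\le\|x_i\|^2/(16t).$$
Thus $\|f_i\|\ge\|x_i\|/4$ and $\mathcal E(f_i)\le\|f_i\|^2/t$. ∎

Write $b(S)=\iota(S)+w(S,V\setminus S)$, where $\iota(S)$ is $\kappa(S)$ plus twice the frustration index of $S$. The function $\iota$ is nonnegative and superadditive on disjoint sets, hence monotone. The usual inequality for cuts therefore gives
$$b(A\setminus B)+b(B\setminus A)\le b(A)+b(B).\tag{2.1}$$

**Lemma 5.** Let $N$ be the largest number of disjoint nonempty subsets of $\Omega\subseteq V$ with $\phi\le2\alpha$. There is a measure $\pi$ on $\Omega$, of total mass at most $8N$, such that $\pi(S)\ge1$ for every nonempty $S\subseteq\Omega$ with $\phi(S)\le\alpha$.

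*Proof.* By linear programming duality, it suffices to show that $\sum y_S\le8N$ for all weights $y_S\ge0$ on these sets with $\sum_{S\ni u}y_S\le1$ for every $u$.

Select each $S$ independently with probability $y_S/4$. Call a vertex of a selected set *private* if it lies in no other selected set. Given that $S$ is selected, Markov's inequality shows that, with probability at least $1/2$, at least half of its measure is private. So some outcome has at least $\frac18\sum y_S$ such sets. Keep only these.

Whenever two kept sets $A,B$ intersect, (2.1) lets us replace $A$ by $A\setminus B$, or $B$ by $B\setminus A$, without increasing its value of $b$. This process terminates and removes no private vertex. The resulting sets are disjoint and have $\phi\le2\alpha$. ∎

## 3. The decomposition

**Proposition 6.** Let $0<\theta\le1/32$, let $j\ge1$ be an integer, and suppose a network has $\Lambda_k>K>0$. Put
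$$\zeta=\frac{128j^2}{\theta^2K}.$$
Then there are signed indicators $x_1,\dots,x_m$ of disjoint nonempty sets, with $0\le m<k$, that have the following properties. Let $U$ be the union of the sets, $\Omega=V\setminus U$ and $s=k-m$. Let $\Pi$ be the orthogonal projection onto $\operatorname{span}(x_i)$.

(a) For all $f$, $\ \|1_Uf-\Pi f\|^2\le\zeta\mathcal E(f)$.

(b) There is a measure $\pi_1$ with $\pi_1(V)\le2^{3-j}s$ such that
$$\pi_1(\operatorname{supp}f)<1\implies\|f\|_\Omega^2\le9\|f\|_U^2+\zeta\mathcal E(f).$$

(c) There is a measure $\pi_2$ with $\pi_2(V)\le8s$ such that
$$\pi_2(\operatorname{supp}f)<1\implies\|f\|_\Omega^2\le144\,\theta\|f\|_U^2+\zeta\mathcal E(f).$$

*Proof.* Put $t=1/K$. In this proof $w,\sigma,b,\iota,\phi$ refer to $\Gamma_t$. By Lemma 4, $h_k(\Gamma_t)>1/32$.

*Atoms.* Call $A\neq\emptyset$ a *core* if no nonempty subset has smaller $\phi$. Every nonempty set contains a core with no larger $\phi$. If $A$ is a core and $T\subseteq A$, then $b(A)-b(A\setminus T)\le\phi(A)\mu(T)$. By superadditivity of $\iota$,
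$$\iota(T)+w(T,V\setminus A)\le w(T,A\setminus T)+\phi(A)\mu(T).\tag{3.1}$$
In particular, $b(T)\le2w(T,A\setminus T)+\phi(A)\mu(T)$.

An *atom* is a core $A$ with $\phi(A)\le\theta$ and
$$w(T,A\setminus T)\ge\frac{\theta}{4j}\min\{\mu(T),\mu(A\setminus T)\}\quad\text{for all }T\subseteq A.$$
Take a maximal family of disjoint atoms $A_1,\dots,A_m$, and signed indicators $x_i$ attaining $b(A_i)$. Then $m<k$, and $\Omega$ contains fewer than $s$ disjoint sets with $\phi\le1/32$.

*Proof of (a).* Call an edge inside $A_i$ *satisfied* if $x_i(u)=\sigma_{uv}x_i(v)$. Satisfied edges carry at least half the weight of each cut of $A_i$; otherwise, flipping one side would improve $x_i$. Apply (F4), with $h=\theta/(8j)$, to the function $x_if$ on the graph of satisfied edges. Summing over $i$ gives
$$\|1_Uf-\Pi f\|^2\le128j^2\theta^{-2}\mathcal E_t(f)\le\zeta\mathcal E(f).$$

*The measures.* By maximality, $\Omega$ contains no atom. So a set in $\Omega$ with $\phi\le\alpha\le\theta$ contains a core that fails the expansion condition. By (3.1), this core splits into two sets with $\phi\le\alpha+\theta/(2j)$. After $j$ rounds of splitting, any set in $\Omega$ with $\phi\le\theta/2$ yields $2^j$ disjoint subsets with $\phi\le\theta$. Hence $\Omega$ contains fewer than $2^{-j}s$ disjoint sets with $\phi\le\theta/2$.

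Lemma 5 with $\alpha=\theta/4$ now gives $\pi_1$, and with $\alpha=1/64$ it gives $\pi_2$.

*Proof of (b) and (c).* For any $S\subseteq V$, sum (3.1) over the sets $T=S\cap A_i$. This gives
$$w(S\cap U,S\cap\Omega)\le w(S\cap U,V\setminus S)+\theta\mu(S\cap U),$$
and therefore $b(S\cap\Omega)\le b(S)+\theta\mu(S\cap U)$.

Let $(\pi,\alpha)$ be either of the two pairs above, and suppose $\pi(\operatorname{supp}f)<1$. Every $S\subseteq\operatorname{supp}f$ then satisfies
$$\alpha\mu(S\cap\Omega)\le b(S\cap\Omega)\le b(S)+\theta\mu(S\cap U).$$
Integrating over the level sets of $f^2$ and using (F3),
$$\alpha\|f\|_\Omega^2\le\theta\|f\|_U^2+\sqrt{2\mathcal E_t(f)}\,\|f\|\le\theta\|f\|_U^2+\frac\theta8\|f\|^2+\frac4\theta\mathcal E_t(f).$$
Since $\alpha\ge\theta/4$, we obtain $\|f\|_\Omega^2\le\frac{9\theta}{4\alpha}\|f\|_U^2+32\theta^{-2}\mathcal E_t(f)$. This proves both claims. ∎

**Setting for Sections 4 and 5.** Both $\Lambda_k$ and $\lambda_k$ scale linearly with the weights, and Proposition 6 needs no normalization. So we assume $\lambda_k\le1$ and $\Lambda_k>K$, and seek a contradiction for suitable $K$. When $\lambda_k=0$, arbitrary rescaling then gives $\Lambda_k=0$.

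Let $E_k$ be the span of the first $k$ eigenfunctions. Fix an $s$-dimensional subspace $W_0\subseteq E_k\cap\ker\Pi$. By Proposition 6(a),
$$\mathcal E(f)\le\|f\|^2,\qquad\|f\|_U^2\le\zeta\|f\|^2\qquad(f\in W_0).\tag{3.2}$$
For a vector-valued map $F$, write $\hat F=F/|F|$, with $\hat F=0$ where $F=0$. Put $\rho(u,v)=\langle\hat F(u),\hat F(v)\rangle$.

## 4. Proof of Theorem 3

Let the coordinates of $F:V\to\mathbb R^s$ be an orthonormal basis of $W_0$. Then $\|F\|^2=s$, $\|F\|_U^2\le\zeta s$ and $\mathcal E(F)\le s$. Orthonormality also gives
$$\sum_u\mu(u)|F(u)|^2\rho(u,v)^2=1\qquad\text{whenever }F(v)\ne0.\tag{4.1}$$

**Lemma 7.** There are absolute constants $j_0$ and $c_0>0$ such that $j\ge j_0$ implies $\zeta\log(s+1)\ge c_0$.

*Proof.* Let $X$ be standard normal. Choose $\tau$ with $\Pr(|X|>\tau)=p:=1/(4s)$, so that $1\le\tau^2\le2\log(8s)$. Put $M_d=\mathbb E\,|T_\tau(X)|^d$. Standard Gaussian tail estimates give $M_2\ge cp/\tau^2$ and $M_4\le Cp/\tau^4$.

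Let $X,Y$ be standard normals with correlation $\rho$. Let $a_d$ be the coefficients of $T_\tau$ in the orthonormal Hermite basis. Then $a_0=0$ and $\sum da_d^2=\mathbb E\,T_\tau'(X)^2=p$. Hence $M_2\le p$, and
$$M_2-\mathbb E\,T_\tau(X)T_\tau(Y)=\sum a_d^2(1-\rho^d)\le p(1-\rho).$$
For $a,a'\ge0$ it follows that
$$\mathbb E\,(aT_\tau(X)-a'T_\tau(Y))^2\le p\,(a^2+a'^2-2aa'\rho).\tag{4.2}$$
Even functions have no Hermite component of degree one, so
$$\mathbb E\big[T_\tau(X)^21_{|Y|>\tau}\big]\le M_2p+\rho^2\sqrt{M_4p}\le M_2(p+C\rho^2).\tag{4.3}$$

Take a standard Gaussian vector $y\in\mathbb R^s$ and set $g(u)=|F(u)|\,T_\tau(\langle y,\hat F(u)\rangle)$. By (4.2),
$$\mathbb E\|g\|^2=M_2s,\qquad\mathbb E\|g\|_U^2\le\zeta M_2s,\qquad\mathbb E\,\mathcal E(g)\le ps.$$
By (4.1) and (4.3),
$$\mathbb E\big[\|g\|^2\pi_1(\operatorname{supp}g)\big]\le M_2(ps+C)\pi_1(V)\le C2^{-j}M_2s.$$
Proposition 6(b) shows that every outcome satisfies
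$$\|g\|^2\le10\|g\|_U^2+\zeta\mathcal E(g)+\|g\|^2\pi_1(\operatorname{supp}g).$$
Taking expectations gives $1\le10\zeta+C\tau^2\zeta+C2^{-j}$, and the lemma follows. ∎

*Proof of Theorem 3(a).* Take $\theta=1/32$ and $j=j_0$. Since $s\le k$, Lemma 7 forces $K\le C\log(k+1)$. Sharpness is shown in Section 8. ∎

*Proof of Theorem 3(b).* We use the following theorem of Conroy and Filtser [2]. For any shortest-path metric on a $K_p$-minor-free graph and any $\Delta>0$, there is a random partition into parts of diameter at most $\Delta$ such that each ball of radius $c\Delta/\log p$ lies in a single part with probability at least $1/2$.

Take $\theta=1/32$ and $j=6$. On the subgraph induced by $V'=\{F\ne0\}$, give the edge $uv$ the length $\ell_{uv}=|\hat F(u)-\sigma_{uv}\hat F(v)|$. Apply the theorem with $\Delta=1/2$, and write $1/\alpha$ for the radius, where $1\le\alpha\le C\log p$. Within a part $B$ we have $|\rho|\ge7/8$, so $\|F\|_B^2\le2$ by (4.1).

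Define $F_B(u)=\min\{1,\alpha\operatorname{dist}(u,V'\setminus B)\}F(u)$, and $F_B=0$ off $V'$. This map is supported in $B$. Some partition has $\sum_B\|F_B\|^2\ge s/2$. Each edge meets at most two parts, and $|F(v)|\ell_{uv}\le2|F(u)-\sigma_{uv}F(v)|$. Hence
$$\sum_B\mathcal E(F_B)\le2(1+2\alpha)^2s\le18\alpha^2s.$$

At most $s/8$ parts have $\pi_1(B)\ge1$, and they contribute at most $s/4$ to $\sum_B\|F_B\|^2$. Applying Proposition 6(b) to the coordinates of the other maps $F_B$ gives $s/4\le10\zeta s+18\alpha^2\zeta s$. Thus $K\le C\alpha^2$. ∎

## 5. The critical eigengap

We now prove the bound on $\Lambda_k$ in Theorem 1. The case $\lambda_k=0$ follows from Theorem 3, so assume $\lambda_k=1$ and $\lambda_{k+r}\ge q+\varepsilon$.

Put $\delta=\varepsilon/100$. The other parameters are chosen in this order:

1. $\theta\le\delta^4/300$, small in terms of $\varepsilon$;
2. $j\ge j_0$, large in terms of $\varepsilon$ and $\theta$;
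3. $K=C_\varepsilon\log(r+1)$, with $C_\varepsilon$ large in terms of $\varepsilon,\theta,j$.

The last choice makes $\zeta$ as small as we wish in terms of $\varepsilon$ and $\theta$. In particular, we require $\zeta\le\delta\theta$ and $\zeta\log(r+1)<c_0$. Suppose that $\Lambda_k>K$. Lemma 7 then gives $s>r$.

We use a second resolvent:
$$R=(I+\delta L)^{-1},\qquad Q(f)=\delta^{-1}\langle f,(I-R)f\rangle .$$
By Lemma 4, $Q$ is the energy of a network with weights $w'$ and signs $\sigma'$, which is unsigned if $\Gamma$ is. Also $Q(f)\le\min\{\mathcal E(f),\delta^{-1}\|f\|^2\}$. The $(k+r)$-th eigenvalue of $Q$ is at least
$$\frac{q+\varepsilon}{1+4\delta}\ge z:=q+\frac\varepsilon2.$$

For $f\in E_k$, put $f'=\Pi f+1_\Omega f$. By Proposition 6(a), $\|f'\|^2\ge(1-\zeta)\|f\|^2$ and $\sqrt{Q(f')}\le(1+\sqrt{\zeta/\delta})\|f\|$. Hence
$$f'\ne0\quad\text{and}\quad Q(f')\le(1+\delta)\|f'\|^2\qquad(0\ne f\in E_k).\tag{5.1}$$

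Let $a_i=x_i/\|x_i\|$. Call $i$ *good* if $Q(a_i)\le1+4\delta$, and *bad* otherwise. Let $m'$ be the number of bad indices.

### 5.1. The gap forces localization

**Lemma 8.** Let $W$ be a space of functions of dimension $n$, with $2s+m'\le Mn$. Suppose that all $f\in W$ satisfy
$$Q(1_\Omega f)\le(1+3\delta)\|f\|_\Omega^2,\qquad\|f\|_U^2\le A\|f\|_\Omega^2,\qquad\mathcal E(f)\le B\|f\|_\Omega^2 .$$
Put $\beta=\varepsilon^2/(100M)$. Then
$$\frac\beta8\le9A+6\zeta B+\frac{8\pi_1(V)}{\beta n}\qquad\text{and}\qquad\frac\beta8\le144\,\theta A+6\zeta B+\frac{8\pi_2(V)}{\beta n}.$$

*Proof.* **Step 1: few low directions on $\Omega$.** For $g$ supported in $\Omega$, define
$$\tilde Q(g)=Q(g)+\sum_{u\in\Omega,\,v\in U}w'_{uv}g(u)^2.$$
Checking edge by edge as in (F1),
$$Q\Big(g+\sum c_ia_i\Big)\le\tilde Q(g)+2\sum c_i^2Q(a_i).$$
Let $Z\subseteq\ell^2(\Omega)$ be the span of the eigenfunctions of $\tilde Q$ with eigenvalue less than $z$. Since $2(1+4\delta)<z$, the Rayleigh quotient of $Q$ is less than $z$ on $Z\oplus\operatorname{span}\{a_i:i\text{ good}\}$. This space therefore has dimension less than $k+r$. Hence
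$$\dim Z\le s+r+m'\le Mn.$$

**Step 2: the tensor power.** Let the coordinates of $F:V\to\mathbb R^n$ be a basis of $W$ that is orthonormal on $\Omega$. Put $G=1_\Omega|F|\,\hat F^{\otimes q}$, so that $\|G\|^2=n$.

We have $1-x^q\le q(1-x)$ on $[-1,1]$. We also have $(\sigma')^q=\sigma'$, because either $q=3$ or $\sigma'\equiv1$. So for $u,v\in\Omega$,
$$\begin{aligned}|G(u)-\sigma'_{uv}G(v)|^2&=(|F(u)|-|F(v)|)^2+2|F(u)||F(v)|\big(1-(\sigma'_{uv}\rho(u,v))^q\big)\\&\le q\,|F(u)-\sigma'_{uv}F(v)|^2 .\end{aligned}$$
The remaining terms of $\tilde Q(G)$ are at most twice the corresponding terms of $Q(1_\Omega F)$. Thus $\tilde Q(G)\le q(1+3\delta)n$. Let $P_Z$ be the orthogonal projection onto $Z$, applied coordinatewise. Then
$$\|P_ZG\|^2\ge\Big(1-\frac{q(1+3\delta)}z\Big)n\ge\frac{\varepsilon n}{10}.$$

Let $u,v$ be independent samples from the probability measure $\mu|F|^2/n$ on $\Omega$. Let $X$ be the operator on $\ell^2(\Omega)$ with kernel $\langle G(u),G(v)\rangle$. Then $\operatorname{tr}(P_ZX)=\|P_ZG\|^2$ and $\|X\|_{HS}^2=n^2\,\mathbb E\rho^{2q}\le n^2\,\mathbb E\rho^4$. Cauchy–Schwarz gives $(\varepsilon n/10)^2\le Mn\cdot n^2\,\mathbb E\rho^4$, that is,
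$$n\,\mathbb E\rho^4\ge\beta.\tag{5.2}$$

**Step 3: a localized function.** Put $\alpha^2=\beta/8$. With $v$ random as above, define on all of $V$
$$g(u)=T_{\alpha|F(u)|}\big(\langle F(u),\hat F(v)\rangle\big).$$
Orthonormality gives $\|g\|_\Omega\le1$, and $\mathbb E\langle y,\hat F(v)\rangle^2=|y|^2/n$ for every $y\in\mathbb R^n$. Consequently
$$\mathbb E\|g\|_U^2\le A,\qquad\Pr(g(u)\ne0)\le\frac1{\alpha^2n}\quad(u\in V).$$

For an edge $uu'$ of $\Gamma$, put $y=F(u)-\sigma_{uu'}F(u')$. Then
$$|g(u)-\sigma_{uu'}g(u')|\le|\langle y,\hat F(v)\rangle|+\alpha|y|\,1_{\{g(u)\ne0\text{ or }g(u')\ne0\}}.$$
The expected square of the right side is at most $6|y|^2/n$. Hence $\mathbb E\,\mathcal E(g)\le6B$.

Next, $\rho^4\le4\alpha^2\rho^2+4(|\rho|-\alpha)_+^2$ and $n\,\mathbb E\rho^2=1$. So (5.2) gives
$$\mathbb E\|g\|_\Omega^2=n\,\mathbb E(|\rho|-\alpha)_+^2\ge\beta/8 .$$

For $i=1,2$, the event $\pi_i(\operatorname{supp}g)\ge1$ has probability at most $\pi_i(V)/(\alpha^2n)$. On this event use $\|g\|_\Omega\le1$. Off it, use Proposition 6(b) or (c). Taking expectations proves both inequalities. ∎

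### 5.2. Few bad atoms: $m'\le s/\theta^2$

Take $W=W_0$ and $n=s$. By (3.2) and (5.1), Lemma 8 applies with $M=3/\theta^2$, $A=2\zeta$ and $B=2$. Its first inequality reads
$$\frac\beta8\le30\zeta+\frac{2^{6-j}}\beta,\qquad\beta=\frac{\varepsilon^2\theta^2}{300}.$$
This is false when $j$ is large and $\zeta$ is small in terms of $\varepsilon$ and $\theta$.

### 5.3. Many bad atoms: $m'>s/\theta^2$

**Most bad atoms interact weakly with $\Omega$.** Put $g_i=T_\theta(Rx_i)$. Lemma 4 gives
$$\|Rx_i-g_i\|^2\le\theta\|Rx_i\|_1\le\theta\|x_i\|^2,\qquad\mathcal E(g_i)\le\delta^{-1}\|x_i\|^2 .$$
Since $\sum_i|Rx_i|\le1$, each vertex lies in at most $1/\theta$ of the supports of the $g_i$. So $\pi_2(\operatorname{supp}g_i)\ge1$ for at most $8s/\theta\le8\theta m'$ indices. For all other indices, Proposition 6(c) gives
$$\|Ra_i\|_\Omega^2\le2\theta+2(144\theta+\zeta/\delta)\le292\,\theta.$$
As $\|Ra_i\|\le1$ always,
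$$\sum_{i\text{ bad}}\|Ra_i\|_\Omega^2\le300\,\theta m'\le\delta^4m'.\tag{5.3}$$

**There are many low directions on $\Omega$.** On the span of the bad $a_i$, consider the form
$$Q'(a)=Q(a)-\delta^{-3}\|Ra\|_\Omega^2.$$
By (5.3), its trace is at least $(1+3\delta)m'$. Its eigenvalues are at most $1/\delta$. So $Q'(a)\ge(1+2\delta)\|a\|^2$ on a subspace $Y'$ of dimension at least $\delta^2m'$.

Let $Y$ be the span of the eigenfunctions of the form $Q|_{\ell^2(\Omega)}$ with eigenvalue at most $1+3\delta$. If $a\in Y'$, and $g\in\ell^2(\Omega)$ is orthogonal to $Y$, then
$$\begin{aligned}Q(a+g)&=Q(a)+Q(g)-2\delta^{-1}\langle Ra,g\rangle\\&\ge Q'(a)+Q(g)-\delta\|g\|^2\ \ge\ (1+2\delta)\|a+g\|^2 .\end{aligned}$$
By (5.1), no nonzero $f\in E_k$ can therefore satisfy both $\Pi f\in Y'$ and $1_\Omega f\perp Y$. These are $m-\dim Y'+\dim Y$ linear conditions, and $k>m$. Hence
$$n:=\dim Y\ge\dim Y'\ge\delta^2m'.$$

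**Conclusion.** The operator of $Q|_{\ell^2(\Omega)}$ is $\delta^{-1}(I-1_\Omega R)$. So $1_\Omega R$ preserves $Y$, and its eigenvalues there are at least $1-\delta(1+3\delta)\ge1/2$.

Take $W=RY$. For $f=Rg$ with $g\in Y$, we have
$$1_\Omega f\in Y,\qquad\|f\|\le\|g\|\le2\|f\|_\Omega,\qquad\mathcal E(f)\le\|g\|^2/\delta.$$
Thus Lemma 8 applies with $M=3/\delta^2$, $A=4$ and $B=4/\delta$. Since $\pi_2(V)/n\le8\theta^2/\delta^2$ and $\zeta\le\delta\theta$, its second inequality gives
$$\frac\beta8\le600\,\theta+\frac{64\,\theta^2}{\beta\delta^2},\qquad\beta=\frac{\varepsilon^2\delta^2}{300}.$$
Here $\beta$ depends only on $\varepsilon$, so this is false when $\theta$ is small in terms of $\varepsilon$.

Both cases are impossible. Hence $\Lambda_k\le C_\varepsilon\log(r+1)\lambda_k$. ∎

## 6. From functions to sets

We return to the original scaling, with $\mu(u)\ge\sum_vw_{uv}$. Suppose $e\ge0$ is $1$-Lipschitz, and $H$ is odd and absolutely continuous with $0\le H'\le e$. Then $|H(x)-H(y)|\le|x-y|\,(e(x)+|x-y|)$. Cauchy–Schwarz gives
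$$\mathrm{TV}(H\circ f)\le\sqrt{\mathcal E(f)}\,\|e\circ f\|+\mathcal E(f).\tag{6.1}$$

The next lemma gives the bounds on $h_k$ in Theorem 1.

**Lemma 9.** If $r\ge1$ and $\lambda_{k+r}>0$, then $h_k\le Cr\Lambda_k/\sqrt{\lambda_{k+r}}$.

*Proof.* Put $\gamma=\lambda_{k+r}/2\le1$ and $p=r+1$. If $\Lambda_k\ge\gamma$, use $h_k\le\sqrt{2\Lambda_k}$. Otherwise take $k$ functions attaining $\Lambda_k$. Let $f$ be any one of them, with $\|f\|=1$. It suffices to find $S\subseteq\operatorname{supp}f$ with $\phi(S)\le Cp\,\mathcal E(f)/\sqrt\gamma$. By (F3), we may assume $\mathcal E(f)>0$.

The support of $f$ does not carry $p$ disjointly supported functions with Rayleigh quotients less than $\gamma$. Otherwise, together with the other $k-1$ functions, (F1) would give $\lambda_{k+r}<2\gamma$.

Starting from $t_0=0$, choose $t_0<t_1<\cdots\le\|f\|_\infty$ as follows. Let $e_i$ be the odd function that equals $\operatorname{dist}(x,\{t_{i-1},t_i\})$ on $[t_{i-1},t_i]$ and vanishes elsewhere on $[0,\infty)$. Choose $t_i$ so that
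$$\|e_i\circ f\|^2=\frac{2\mathcal E(f)}{p\gamma}.$$
If this value cannot be reached, put $t_i=\|f\|_\infty$. Stop when $t_i=\|f\|_\infty$.

The functions $e_i\circ f$ have disjoint supports. Their energies sum to at most $\mathcal E(f)$, because $\sum_i|e_i'|\le1$. If $2p$ of them reached the prescribed norm, then $p$ of them would have Rayleigh quotient at most $\gamma/2$, which is impossible. So the process stops within $2p$ steps. The function $e(x)=\min_i\big||x|-t_i\big|$ therefore satisfies $\|e\circ f\|^2\le4\mathcal E(f)/\gamma$.

Put $H(x)=\int_0^xe$. For $|x|\le\|f\|_\infty$, the points $t_i$ cut $[0,|x|]$ into at most $2p$ intervals, and one of length $l$ contributes at least $l^2/4$ to $|H(x)|$. Thus $|H(x)|\ge x^2/(8p)$, and $\|H\circ f\|_1\ge1/(8p)$. By (6.1), $\mathrm{TV}(H\circ f)\le3\mathcal E(f)/\sqrt\gamma$. The coarea formula now gives a level set with $\phi(S)\le24p\,\mathcal E(f)/\sqrt\gamma$. ∎

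Combined with Theorem 3(a), this also gives $h_k\le C(l-k)\log(k+1)\lambda_k/\sqrt{\lambda_l}$ whenever $l>k$ and $\lambda_l>0$. This replaces the factor $lk^6$ of [3, 1].

## 7. Proof of Theorem 2

Write $\lambda=\lambda_k$, $\gamma=\lambda_{k+1}$ and $\xi=\lambda/\gamma$. Choosing $C_0$ large makes $\xi$ as small as we wish.

By Theorem 1 with $\varepsilon=1$, there are disjoint sets $D_1,\dots,D_k$, each supporting a function with Rayleigh quotient at most $C\lambda<\gamma/2$. Let $f_i$ be a lowest eigenfunction of the form $\mathcal E|_{\ell^2(D_i)}$. The second eigenvalue of this form, if there is one, is at least $\gamma/2$. Otherwise (F1) would give $\lambda_{k+1}<\gamma$.

Fix $i$ and write $f=f_i$. Then
$$\operatorname{dist}(g,\mathbb Rf)^2\le2\mathcal E(g)/\gamma\qquad(\operatorname{supp}g\subseteq D_i).\tag{7.1}$$
Switching the signs at vertices is an isometry that preserves all the conclusions, so we may assume $f\ge0$.

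**Step 1: $f$ is close to an indicator.** By continuity, there is $\tau>0$ such that $g=\min(f,\tau)$ satisfies $\langle g,f\rangle=\|f\|^2/2$. Rescale $f$ so that $\tau=1/2$. The projection of $g$ onto $\mathbb Rf$ is $f/2$. Moreover $|g-f/2|=\frac12\,e\circ f$, where $e(x)=\operatorname{dist}(x,\{0,\pm1\})$. By (7.1) and (F2),
$$\|e\circ f\|^2\le C\xi\|f\|^2 .$$

Apply (6.1) with $H'=\frac13\,1_{\{1/3<|x|<2/3\}}\le e$, and then the coarea formula. We obtain $t_0\in[1/3,2/3]$ such that $S=\{f>t_0\}$ has $\mathrm{TV}(1_S)\le C\lambda\gamma^{-1/2}\|f\|^2$. Also $|f-1_S|\le2\,e\circ f$. Hence $\mu(S)=(1+O(\sqrt\xi))\|f\|^2$, and
$$\mathrm{TV}(1_S)\le C\lambda\gamma^{-1/2}\mu(S),\qquad\|f-1_S\|^2\le C\xi\mu(S).\tag{7.2}$$

If $T\subseteq S$ and $\mu(T)\le\mu(S)/2$, then $\|f\|_T^2\le\frac34\|f\|^2$ by (7.2). So (7.1) and Cauchy–Schwarz give
$$\mathcal E(g)\ge\frac\gamma8\|g\|^2\quad\text{whenever }\operatorname{supp}g\subseteq S\text{ and }\mu(\operatorname{supp}g)\le\mu(S)/2.\tag{7.3}$$

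**Step 2: trimming.** Put $\eta=1/100$. Over all $A\subseteq S$ and all $\chi:V\to[0,1]$ vanishing off $A$, minimize
$$J(A,\chi)=\mathcal E(\chi)+\gamma\|1_A-\chi\|^2+\eta\sqrt\gamma\,w(A,V\setminus A)+\eta\gamma\,\mu(S\setminus A).$$
By (7.2) and (F2), the pair $A=S$, $\chi=\min\{1,(f-t_0)_+/(1-t_0)\}$ has $J\le C\lambda\mu(S)$. So a minimizer $(A,\chi)$ satisfies
$$w(A,V\setminus A)\le C\lambda\gamma^{-1/2}\mu(S),\qquad\mu(S\setminus A)\le C\xi\mu(S).\tag{7.4}$$
Take $A_i=A$, and let $x_i$ be $1_A$ with the switching undone. The negative edges inside $A$ lie inside $S$, so (7.2) and (7.4) prove (1).

**Step 3: the internal gap.** Let $g\ge0$ be supported on a subset of $A$ of measure at most $\mu(A)/2$. By (F4), it suffices to show that $\mathcal D_A(g)\ge c\gamma\|g\|^2$.

Let $\psi$ equal $1$ on $[0,1-\eta]$, equal $0$ on $[1,\infty)$, and be linear in between. For $t>0$, put $\psi_t=\psi(g/\sqrt t)$ and $A^t=A\cap\{g^2\le t\}$. The pair $(A^t,\chi\psi_t)$ is admissible, so
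$$0\le\int_0^\infty\big(J(A^t,\chi\psi_t)-J(A,\chi)\big)\,dt.\tag{7.5}$$

We need two elementary facts:
$$\int_0^\infty(1-\psi_t^2)\,dt=ag^2\ \text{ for a constant }a\in[1,2],\qquad\int_0^\infty\mathcal D_A(\psi_t)\,dt\le C\mathcal D_A(g).$$
The first follows by scaling. For the second, let $x\ge y\ge0$. The quantity $(\psi(x/\sqrt t)-\psi(y/\sqrt t))^2$ vanishes unless $y^2\le t\le2x^2$. Bound it by $1$ if $y\le x/2$, and by $(x-y)^2/(\eta^2t)$ otherwise. In both cases its integral is at most $C(x-y)^2$.

For any function $\varphi$, direct expansion gives
$$\begin{aligned}\mathcal E(\chi\varphi)&=\langle\varphi^2,\chi L\chi\rangle+\sum_{\{u,v\}}w_{uv}\sigma_{uv}\chi(u)\chi(v)(\varphi(u)-\varphi(v))^2\\&\le\langle\varphi^2,\chi L\chi\rangle+\mathcal D_A(\varphi).\end{aligned}$$
We now bound the contributions of the four terms of $J$ to (7.5).

* For the first term, use the last inequality with $\varphi=\psi_t$, then with $\varphi=g$, and apply (7.3) to $\chi g$. The contribution is at most
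$$-a\langle g^2,\chi L\chi\rangle+C\mathcal D_A(g)\le-\frac\gamma8\|\chi g\|^2+C\mathcal D_A(g).$$
* The summand of $\|1_A-\chi\|^2$ at $u$ disappears when $t<g(u)^2$. It increases by at most $\mu(u)$ when $g(u)^2\le t<g(u)^2/(1-\eta)^2$, and it is unchanged otherwise. So the second term contributes at most $-\gamma\|(1-\chi)g\|^2+3\eta\gamma\|g\|^2$.
* The third term contributes at most
$$\eta\sqrt\gamma\int_0^\infty w(A^t,A\setminus A^t)\,dt\le\eta\sqrt{2\gamma\mathcal D_A(g)}\,\|g\|\le\eta\gamma\|g\|^2+\mathcal D_A(g).$$
* The fourth term contributes $\eta\gamma\|g\|^2$.

Since $\chi^2/8+(1-\chi)^2\ge1/9$, inequality (7.5) yields
$$\Big(\frac19-5\eta\Big)\gamma\|g\|^2\le C\mathcal D_A(g).$$
This proves (2).

**Step 4: the projections.** By (7.2) and (7.4), the unit vectors $x_i/\|x_i\|$ and $f_i/\|f_i\|$ differ by at most $C\sqrt\xi$. These differences are supported in the disjoint sets $D_i$. So every unit vector in $\operatorname{span}(x_i)$ lies within $C\sqrt\xi$ of a unit vector $y\in\operatorname{span}(f_i)$. By (F1), $\mathcal E(y)\le C\lambda$, and so $\operatorname{dist}(y,E_k)^2\le\mathcal E(y)/\gamma\le C\xi$. The spaces $\operatorname{span}(x_i)$ and $E_k$ both have dimension $k$, so (3) follows. ∎

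## 8. Sharpness

**The thresholds for $\Lambda_k$.** On the cube $\{\pm1\}^n$, the characters of degree $d$ have normalized Laplacian eigenvalue $2d/n$. For $k=n+1$ we have $\lambda_{k+1}=2\lambda_k$.

Scale $\mu$ and $w$ so that $\mu$ is a probability measure. Jensen's inequality and the logarithmic Sobolev inequality [11] give
$$\|f\|^2\log\frac1{\mu(\operatorname{supp}f)}\le\operatorname{Ent}(f^2)\le n\,\mathcal E(f).$$
One of any $k$ disjoint supports has measure at most $1/k$. Hence $\Lambda_k\ge\frac12\lambda_k\log k$.

For a signed example, let $n\ge3$ and keep one vertex from each antipodal pair. Join $u$ and $v$ by a positive edge if $u$ is adjacent to $v$ in the cube, and by a negative edge if $u$ is adjacent to $-v$. Functions on this signed graph correspond to odd functions on the cube, with the same Rayleigh quotients. Only odd degrees $d$ occur. So for $k=n$ we have $\lambda_{k+1}=3\lambda_k$, and again $\Lambda_k\ge\frac12\lambda_k\log k$.

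Thus the bound on $\Lambda_k$ in Theorem 1 fails even at $\varepsilon=0$.

**The thresholds for $h_k$.** Use the noisy cube, as in [5], in which each bit is flipped independently with probability $p=1/\log n$. Its eigenvalues are $1-(1-2p)^d$. By hypercontractivity [11], a step from a random point of a set of measure $a\le1/n$ stays in the set with probability at most $a^p\le1/e$.

Delete the steps of length $0$ and of length at least $n/2$. Their total probability is $o(p)$, and after the deletion the antipodal construction gives a simple signed graph. Take $k=n+1$ in the unsigned case and $k=n$ in the signed case. As $n\to\infty$,
$$h_k\ge\frac12,\qquad\lambda_k\sim\frac2{\log k},\qquad\frac{\lambda_{k+1}}{\lambda_k}\to q .$$
So $h_k\sqrt{\lambda_{k+1}}/\lambda_k\to\infty$. This completes the proof of Theorem 1. These examples also show that both bounds in Theorem 3(a) are sharp.

**The bounds in Theorem 2.** Take a path with $l$ unit edges, where $l$ is large. Give the inner vertices measure $2$ and the two ends measure $M$, and let $M\to\infty$. Then $\lambda_2\asymp1/(Ml)$, $\lambda_3\asymp l^{-2}$ and $h_2\asymp1/M$. So (1) is optimal.

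The second eigenfunction of this path is asymptotically linear. A function in the span of two disjoint signed indicators takes at most five values. The squared relative distance between them is therefore at least $cl/M\asymp\lambda_2/\lambda_3$, so (3) is optimal. Disjoint copies of a connected graph show that (2) is optimal.

**The factor $r$.** A cycle of length $n$ together with $k-2$ isolated vertices has $h_k\asymp r\lambda_k/\sqrt{\lambda_{k+r}}$ for $1\le r\le n-2$. So the last bound in Theorem 1 is optimal up to the factor $\log(r+1)$.

**Leftover vertices are necessary** (compare [9]). Join $k\ge2$ leaves to a centre by edges of weight $1/k$, and give every vertex measure $1$. Then $\lambda_k=1/k$ and $\lambda_{k+1}=1+1/k$. In any partition of all the vertices into $k$ parts, the part containing the centre has conductance at least $1/4$.

## References

1. F. M. Atay and S. Liu, *Cheeger constants, structural balance, and spectral clustering analysis for signed graphs*, arXiv:1411.3530.
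2. J. Conroy and A. Filtser, *How to protect yourself from threatening skeletons: optimal padded decompositions for minor-free graphs*, STOC 2025.
3. T. C. Kwok, L. C. Lau, Y. T. Lee, S. Oveis Gharan and L. Trevisan, *Improved Cheeger's inequality: analysis of spectral partitioning algorithms through higher order spectral gap*, arXiv:1301.5584.
4. L. C. Lau, book manuscript, Theorem 7.17 and Lemma 7.18, as cited in [6].
5. J. R. Lee, S. Oveis Gharan and L. Trevisan, *Multi-way spectral partitioning and higher-order Cheeger inequalities*, arXiv:1111.1055.
6. Y. Li, *A sharp higher-order Cheeger inequality*, arXiv:2609.35369.
7. A. Louis, P. Raghavendra, P. Tetali and S. Vempala, *Many sparse cuts via higher eigenvalues*, arXiv:1111.0965.
8. L. Miclo, *On eigenfunctions of Markov processes on trees*, Probab. Theory Related Fields 142 (2008).
9. S. Oveis Gharan and L. Trevisan, *Partitioning into expanders*, arXiv:1309.3223.
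10. H. Sun, Y. Zhang and Y. Zhou, *Faster cluster decomposition with stronger bi-criteria guarantee*, arXiv:2611.06008.
11. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014, Chapters 9–10.
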